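\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\dR}{H^p_{\mathrm{dR}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sg}{\widetilde{\mathrm{G}}_2}

\title{Relative $h$-principles for closed stable forms by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

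\begin{abstract}
This paper gives a short proof of Mayther's theorem that the relative $h$-principle holds for closed $\sg$ 3-forms, closed $\sg$ 4-forms and closed stable $(n-2)$-forms in dimension $n\ge5$. As in the original proof, the result is deduced from Gromov's convex integration theorem. Here the ampleness hypothesis is checked by averaging over a group of rotations of a hyperplane. For 4-forms and $(n-2)$-forms this treats all hyperplanes at once, and for 3-forms a limiting argument leaves only two hyperplanes to consider.

No stabiliser is computed and no orbits of hyperplanes are classified. The Hodge-type decomposition used in the original proof is replaced by an elementary lifting lemma.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\sigma_0\in\bigwedge^p(\R^n)^*$, where $p\ge1$, and denote its $\GL_+(n;\R)$-orbit by $\Orb$. The form $\sigma_0$ is \emph{stable}, in the sense of Hitchin \cite{Hit}, when $\Orb$ is open. Let $M$ be an oriented $n$-manifold, which may be non-compact and may have boundary. A smooth $p$-form on $M$ is a \emph{$\sigma_0$-form} if its expression in every oriented frame belongs to $\Orb$; such forms make up the space $\Omega^p_{\sigma_0}(M)$. Spaces of smooth sections carry the topology of $C^\infty$ convergence on compact sets, and $\dR(M)$ carries the quotient topology.

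Let $A\subseteq M$ be a polyhedron, that is, a possibly empty subcomplex of a smooth triangulation of $M$. The symbol $\Op(A)$ stands for some open neighbourhood of $A$, which is independent of all parameters but may shrink from one occurrence to the next. Consider continuous maps $\alpha:D^q\to\dR(M)$ and $\F_0:D^q\to\Omega^p_{\sigma_0}(M)$, defined on a closed disc of dimension $q\ge0$, with the properties:
\begin{enumerate}
\item if $s\in\partial D^q$, then $\F_0(s)$ is closed and represents $\alpha(s)$;
\item if $s\in D^q$, then $\F_0(s)|_{\Op(A)}$ is closed and represents $\alpha(s)|_{\Op(A)}$.
\end{enumerate}
As in \cite{May1}, the \emph{relative $h$-principle} for $\sigma_0$-forms is the assertion that, for all such data, $\F_0$ extends to a homotopy $\F_t:D^q\to\Omega^p_{\sigma_0}(M)$, $t\in[0,1]$, with the properties:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\F_t(s)=\F_0(s)$ on $M$ if $s\in\partial D^q$, and on $\Op(A)$ for every $s\in D^q$;
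\item if $s\in D^q$, then $\F_1(s)$ is closed and represents $\alpha(s)$.
\end{enumerate}

Write $\theta^1,\dots,\theta^n$ for the standard basis of $(\R^n)^*$. Multiple superscripts denote wedge products and a hat marks omitted indices. The forms of interest are:
\begin{align*}
\widetilde\varphi_0&=\theta^{123}-\theta^{145}-\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356} &&(n=7);\\
\widetilde\psi_0&=\theta^{4567}-\theta^{2367}-\theta^{2345}+\theta^{1357}-\theta^{1346}-\theta^{1256}-\theta^{1247} &&(n=7);\\
\varpi_+(k)&=\textstyle\sum_{i=1}^k\theta^{1\dots\widehat{2i-1,2i}\dots2k} &&(n=2k\ge6);\\
\xi_0(k)&=\textstyle\theta^1\w\sum_{i=1}^k\theta^{2\dots\widehat{2i,2i+1}\dots2k+1} &&(n=2k+1\ge5).
\end{align*}
Their stability is classical. The first two have stabilisers of dimension $14=49-35$ (see \cite[\S2]{Bry}), and the last two are contractions of a volume form with a bivector of maximal rank. In the terminology of \cite{May1}, they are the models for $\sg$ 3-forms, $\sg$ 4-forms, ossymplectic forms and ospseudoplectic forms respectively. The purpose of this paper is to give a simpler proof of the following result.

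\begin{Thm}[{Mayther \cite[Thm.~1.1]{May1}}]\label{main}
The relative $h$-principle holds for each of the following classes: $\sg$ 3-forms, $\sg$ 4-forms, ossymplectic forms and ospseudoplectic forms.
\end{Thm}

Given $\sigma\in\Orb$ and a non-zero covector $\theta$, consider the affine space:
\[
\Pi(\sigma,\theta)=\sigma+\theta\w\textstyle\bigwedge^{p-1}(\R^n)^*.
\]
Call the pair $(\sigma,\theta)$ \emph{ample} if the path component of $\sigma$ in $\Orb\cap\Pi(\sigma,\theta)$ has convex hull $\Pi(\sigma,\theta)$, and call $\sigma_0$ \emph{ample} if all these pairs are ample. Ampleness of a pair is unaffected by rescaling $\theta$, or by pulling back both $\sigma$ and $\theta$ by an element of $\GL_+(n;\R)$. Theorem \ref{main} is the combination of the next two statements, both of which are proved below.

\begin{Thm}\label{reduction}
The relative $h$-principle holds for $\sigma_0$-forms whenever $\sigma_0$ is stable and ample.
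\end{Thm}

\begin{Thm}[Propositions \ref{codeg2}, \ref{four} and \ref{three}]\label{ample}
The following forms are ample: every stable $(n-2)$-form on $\R^n$ with $n\ge5$, every stable 4-form on $\R^7$, and $\widetilde\varphi_0$.
\end{Thm}

Convex integration is due to Gromov \cite{Gro1,Gro2}, and McDuff \cite{McD} applied it to closed 2-forms of maximal rank in odd dimensions. The $h$-principles for closed $\mathrm G_2$ 4-forms and closed $\mathrm{SL}(3;\mathbb C)$ 3-forms were obtained by microextension in \cite{CN} and \cite{Don}. The only earlier proof of Theorem \ref{main} that I know of is the original one; the sequel \cite{May2} concerns a different class of forms.

The division into Theorems \ref{reduction} and \ref{ample} is taken from \cite{May1}, where Theorem \ref{reduction} appears as Theorem 1.4. It is proved there by constructing continuous linear splittings of the de Rham complex of an arbitrary manifold, using Whitney's geometric integration theory and Vogt's splitting theorem. Linearity is not needed, and in \S\ref{sec-reduction} a single continuous lift is used instead.

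The main simplification concerns ampleness. In \cite{May1} one classifies the orbits of hyperplanes, determines the stabilisers of the restricted forms, and deduces that the sets $\Orb\cap\Pi(\sigma,\theta)$ are connected, with one exception that is treated separately. For $\sg$ 3-forms these sets are then described explicitly for spacelike, timelike and null hyperplanes. Two observations make all of this unnecessary. First, an orbit of a connected group stays in one path component, so its barycentre lies in the convex hull of that component (Lemma \ref{average}). Secondly, ampleness of a pair is an open condition on $\theta$, so it can be tested after passing to a limit (Lemma \ref{open}).

No result of \cite{May1} is assumed. Apart from standard textbook material, the only external input is Gromov's theorem.

\section{Preliminaries}

\subsection{Differential relations}

Let $E\to M$ be a vector bundle with bundle of 1-jets $E^{(1)}$. The kernel of the projection $E^{(1)}_x\to E_x$ is $T^*_xM\otimes E_x$. A \emph{principal subspace} is a set of the form $J+\theta\otimes E_x$, where $J\in E^{(1)}_x$ and $0\ne\theta\in T_x^*M$. A section of $E^{(1)}$ is \emph{holonomic} if it is the 1-jet of a section of $E$.

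For $\mathcal R\subseteq D^q\times E^{(1)}$, put $\mathcal R_s=\{J\mid(s,J)\in\mathcal R\}$. The relation $\mathcal R$ is \emph{ample} if, for every $s$ and every principal subspace $\Pi$, each path component of $\mathcal R_s\cap\Pi$ has convex hull $\Pi$. A \emph{formal solution} is a continuous map $F:D^q\to\Gamma(M,E^{(1)})$ such that each $F(s)$ takes values in $\mathcal R_s$. Gromov's theorem is needed in its fibred, relative form, which is also the form used in \cite{May1}.

\begin{Thm}[{Gromov; see \cite[\S2.4]{Gro2} and \cite[\S6.2, Chs.~17--18]{EM}}]\label{gromov}
Let $\mathcal R\subseteq D^q\times E^{(1)}$ be open and ample, and let $A\subseteq M$ be a polyhedron. Let $F_0$ be a formal solution which is holonomic over $(\partial D^q\times M)\cup(D^q\times\Op(A))$. Then there is a homotopy $F_t$ of formal solutions, fixed over $(\partial D^q\times M)\cup(D^q\times\Op(A))$, such that $F_1(s)$ is holonomic on $M$ for every $s$.
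\end{Thm}

\subsection{Lifting maps of discs}

The next lemma is a special case of the selection theorems of Bartle--Graves \cite{BG} and Michael \cite{Mic}. The usual proof is short enough to include.

\begin{Lem}\label{lift}
Let $T:X\to Y$ be a continuous linear surjection of Fr\'echet spaces. Every continuous map $g:D^q\to Y$ equals $T\circ f$ for some continuous map $f:D^q\to X$.
\end{Lem}

\begin{proof}
Let $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$ be seminorms defining the topology of $X$. Put $W_0=X$ and $W_j=\{x\mid\|x\|_j<2^{-j}\}$ for $j\ge1$. Each $T(W_j)$ is convex, and is open by the open mapping theorem.

Set $g_0=g$ and suppose that a continuous map $g_j:D^q\to T(W_j)$ has been defined. By compactness there are a finite partition of unity $(\rho_i)$ on $D^q$ and points $s_i$ such that $g_j(s)-g_j(s_i)\in T(W_{j+1})$ whenever $\rho_i(s)\ne0$. Choose $w_i\in W_j$ with $Tw_i=g_j(s_i)$. By convexity, $f_j=\sum_i\rho_iw_i$ takes values in $W_j$ and $g_{j+1}=g_j-Tf_j$ takes values in $T(W_{j+1})$. The series $f=\sum_jf_j$ converges uniformly in each seminorm, and $Tf=g$ because $g_j\to0$.
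\end{proof}

\section{From ampleness to the relative $h$-principle}\label{sec-reduction}

This section proves Theorem \ref{reduction}. Fix $M$, $A$, $\alpha$ and $\F_0$ satisfying (1) and (2), and write $Z^p$ for the space of closed $p$-forms. The first step is to solve the problem without requiring the forms to be $\sigma_0$-forms.

\begin{Lem}\label{closed}
There is a continuous map $a:D^q\to Z^p(M)$ such that $[a(s)]=\alpha(s)$ for all $s$, and $a=\F_0$ over $(\partial D^q\times M)\cup(D^q\times\Op(A))$.
\end{Lem}

\begin{proof}
Let $U$ be an open neighbourhood of $A$ on which (2) holds. By de Rham's theorem, a closed form is exact precisely when its periods vanish. The exact forms are therefore a closed subspace of $Z^p$, and so $\dR(M)$ and $\dR(U)$ are Fr\'echet spaces. Hence so is:
\[
Y=\big\{(\gamma,\beta)\in\dR(M)\times Z^p(U)\ \big|\ \gamma|_U=[\beta]\big\}.
\]
The continuous linear map $Z^p(M)\times\Omega^{p-1}(U)\to Y$ given by $(c,\zeta)\mapsto([c],\,c|_U+\dd\zeta)$ is surjective. By Lemma \ref{lift}, the family $(\alpha(s),\F_0(s)|_U)$ lifts to a continuous family $(c(s),\zeta(s))$. Take a smooth function $\chi$ on $M$ which is supported in $U$ and equal to $1$ near $A$. Then $b(s)=c(s)+\dd(\chi\zeta(s))$ represents $\alpha(s)$ and equals $\F_0(s)$ on $\Op(A)$.

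If $q=0$, take $a=b$. Otherwise, (1) shows that for $s\in\partial D^q$ the form $\F_0(s)-b(s)$ is exact, and it vanishes on $\Op(A)$. So one may take:
\[
a(rs)=b(rs)+r\big(\F_0(s)-b(s)\big),\qquad r\in[0,1],\ s\in\partial D^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $E=\bigwedge^{p-1}T^*M$ and let $\mathcal D:E^{(1)}\to\bigwedge^pT^*M$ be the surjective bundle map sending the 1-jet of $\eta$ at $x$ to $(\dd\eta)_x$. With $a$ as in Lemma \ref{closed}, define:
\[
\mathcal R=\big\{(s,J)\in D^q\times E^{(1)}\ \big|\ a(s)+\mathcal DJ\text{ is a $\sigma_0$-form at the base point of }J\big\}.
\]
This set is open because $\sigma_0$ is stable.

To see that it is ample, let $J\in\mathcal R_s$ lie over $x$, put $\sigma=a(s)_x+\mathcal DJ$, and identify $T_xM$ with $\R^n$ by an oriented frame. Since $\mathcal D(\theta\otimes e)=\theta\w e$, the map $a(s)_x+\mathcal D$ is an affine surjection from $J+\theta\otimes E_x$ onto $\Pi(\sigma,\theta)$. Taking preimages under an affine surjection respects path components and convex hulls. As $(\sigma,\theta)$ is ample, the path component of $J$ in $\mathcal R_s\cap(J+\theta\otimes E_x)$ has convex hull $J+\theta\otimes E_x$, as required.

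Now choose a smooth linear right inverse $L$ of $\mathcal D$. Then $F_0=L(\F_0-a)$ is a formal solution. Over $(\partial D^q\times M)\cup(D^q\times\Op(A))$ it is zero, and hence holonomic. Let $F_t$ be the homotopy given by Theorem \ref{gromov}. The $\sigma_0$-forms $\F_t=a+\mathcal DF_t$ begin at $\F_0$ and satisfy (3). They also satisfy (4), because $F_1(s)$ is holonomic and so $\F_1(s)-a(s)$ is exact.
\end{proof}

\section{Two criteria for ampleness}\label{sec-criteria}

From now on $\sigma_0$ is stable and only linear algebra is involved. Given a pair $(\sigma,\theta)$, put $\B=\ker\theta$ and choose $v$ with $\theta(v)=1$. Regard forms on $\B$ as forms on $\R^n=\R v\oplus\B$ whose contraction with $v$ vanishes. Then:
\begin{equation}\label{split}
\sigma=\theta\w\nu+\tau,\qquad \nu\in\textstyle\bigwedge^{p-1}\B^*,\quad\tau\in\bigwedge^p\B^*.
\end{equation}
Let $\mathcal N$ be the path component of $\nu$ in the open set $\{\nu'\in\bigwedge^{p-1}\B^*\mid\theta\w\nu'+\tau\in\Orb\}$. By definition, $(\sigma,\theta)$ is ample exactly when $\Conv(\mathcal N)=\bigwedge^{p-1}\B^*$.

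Rescaling $v$ by $\lambda>0$, while fixing $\B$, preserves $\Orb$ and replaces $\nu'$ by $\lambda\nu'$. As $(0,\infty)$ is connected, $\mathcal N$ is invariant under these dilations. Thus $\Conv(\mathcal N)$ is an open cone, and an open cone containing $0$ is the whole space. This gives the following reformulation, which is the idea of \cite[Lems.~6.7 and 6.8]{May1}:
\begin{equation}\label{zero}
(\sigma,\theta)\text{ is ample}\quad\Longleftrightarrow\quad0\in\Conv(\mathcal N).
\end{equation}

For a compact group $K\subset\GL(\B)$, write $\Av_K(\nu)=\int_Kk^*\nu\,\dd k$ for the average with respect to normalised Haar measure. Since $\Av_K(k^*\nu)=\Av_K(\nu)$, any form which is negated by an element of $K$ has average zero.

\begin{Lem}\label{average}
Suppose that a compact connected subgroup $K\subset\GL(\B)$ fixes $\tau$ and that $\Av_K(\nu)=0$. Then $(\sigma,\theta)$ is ample.
\end{Lem}

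\begin{proof}
Let $K$ act on $\R^n$ by fixing $v$. Being connected, $K$ preserves orientation, so $k^*\sigma=\theta\w k^*\nu+\tau$ lies in $\Orb$ for all $k\in K$. The $K$-orbit of $\nu$ is path-connected and therefore lies in $\mathcal N$. It is compact, so its convex hull contains its barycentre $\Av_K(\nu)=0$. Now apply \eqref{zero}.
\end{proof}

\begin{Lem}\label{open}
For each $\sigma\in\Orb$, the set of non-zero covectors $\theta$ for which $(\sigma,\theta)$ is ample is open.
\end{Lem}

\begin{proof}
Let $(\sigma,\theta)$ be ample. Choose a compact path-connected neighbourhood $P\subset\mathcal N$ of $\nu$ with $0\in\Conv(P)$; a small closed ball about $\nu$ together with finitely many paths will do. If $\sigma'=\theta\w\nu'+\tau'$ is close enough to $\sigma$, then $\nu'\in P$ and, by compactness, $\theta\w P+\tau'\subset\Orb$. So $(\sigma',\theta)$ is ample, by \eqref{zero}.

Any $\theta'$ close to $\theta$ satisfies $g^*\theta'=\theta$ for some $g\in\GL_+(n;\R)$ close to the identity. This $g$ pulls the pair $(\sigma,\theta')$ back to $(g^*\sigma,\theta)$, which is ample by the previous paragraph.
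\end{proof}

\section{Ossymplectic and ospseudoplectic forms}

Both classes consist of stable $(n-2)$-forms with $n\ge5$, and one argument covers them.

\begin{Prop}\label{codeg2}
Every stable $(n-2)$-form on $\R^n$ with $n\ge5$ is ample.
\end{Prop}

\begin{proof}
Take any pair $(\sigma,\theta)$ and decompose $\sigma$ as in \eqref{split}. The form $\tau$ has degree $\dim\B-1$, so it is a multiple (possibly zero) of $\beta^1\w\dots\w\beta^{n-2}$ for some basis $\beta^1,\dots,\beta^{n-1}$ of $\B^*$. Let $K=\SO(n-2)$ rotate $\beta^1,\dots,\beta^{n-2}$ and fix $\beta^{n-1}$. Then $K$ fixes $\tau$.

A basis monomial of degree $n-3$ omits at least one of $\beta^1,\dots,\beta^{n-2}$, and contains at least $n-4\ge1$ of them. Changing the signs of one that is omitted and one that is present defines an element of $K$ which negates the monomial. Hence $\Av_K$ vanishes on all of $\bigwedge^{n-3}\B^*$, and Lemma \ref{average} applies.
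\end{proof}

\section{$\sg$ 3- and 4-forms}

\subsection{4-forms}

Here a circle of rotations is enough.

\begin{Prop}\label{four}
Every stable 4-form on $\R^7$ is ample.
\end{Prop}

\begin{proof}
Take any pair $(\sigma,\theta)$ and decompose $\sigma$ as in \eqref{split}. As $\dim\B=6$, the 4-form $\tau$ is the contraction of a volume form with a bivector. The normal form for bivectors gives a basis $\beta^1,\dots,\beta^6$ of $\B^*$ and constants $c_i$, possibly zero, such that:
\[
\tau=c_1\beta^{3456}+c_2\beta^{1256}+c_3\beta^{1234}.
\]
Let $K$ be the circle which rotates the planes $\langle\beta^1,\beta^2\rangle$, $\langle\beta^3,\beta^4\rangle$ and $\langle\beta^5,\beta^6\rangle$ through a common angle. It fixes $\tau$ and contains $-\mathrm{Id}_\B$, which negates the 3-form $\nu$. So Lemma \ref{average} applies.
\end{proof}

\begin{Rk}
Proposition \ref{four} includes $\mathrm G_2$ 4-forms, and so recovers the $h$-principle of \cite{CN}. The same proof applies to stable 2-forms on $\R^{2k+1}$, where $\tau=\sum_ic_i\beta^{2i-1,2i}$ and $\nu$ is a 1-form. This recovers the corresponding $h$-principle of \cite{McD}.
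\end{Rk}

\subsection{3-forms}

It is convenient to pass to a well-known normal form. Define a basis of $(\R^7)^*$ by:
\begin{align*}
e^1&=\theta^1+\theta^6,& e^2&=\theta^2+\theta^5,& e^3&=\theta^3+\theta^4,& z&=\theta^7,\\
f^1&=\theta^1-\theta^6,& f^2&=\theta^2-\theta^5,& f^3&=\theta^3-\theta^4.
\end{align*}
Then $e^{123}+f^{123}=2(\theta^{123}-\theta^{145}+\theta^{246}-\theta^{356})$ and $\sum_ie^i\w f^i=-2(\theta^{16}+\theta^{25}+\theta^{34})$. Hence the form $\phi=2\widetilde\varphi_0$, which lies in the orbit of $\widetilde\varphi_0$, is given by:
\begin{equation}\label{normal}
\phi=e^{123}+f^{123}+z\w\big(e^1\w f^1+e^2\w f^2+e^3\w f^3\big).
\end{equation}

\begin{Prop}\label{three}
The form $\widetilde\varphi_0$ is ample.
\end{Prop}

\begin{proof}
Let $S$ be the set of non-zero covectors $\theta$ for which $(\phi,\theta)$ is ample. Since $\GL_+(7;\R)$ is transitive on $\Orb$, it suffices to show that $S$ contains every non-zero covector. The set $S$ is open by Lemma \ref{open}. It is invariant under rescaling, and under any substitution of determinant $1$ which preserves $\phi$.

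\smallskip
\noindent\emph{Reduction to two covectors.} For $t>0$, one such substitution is:
\[
g_t:\ (e^1,e^2,e^3,f^1,f^2,f^3,z)\longmapsto(te^1,\,t^2e^2,\,t^{-3}e^3,\,t^{-1}f^1,\,t^{-2}f^2,\,t^3f^3,\,z).
\]
The seven exponents are distinct. Given $\theta\ne0$, let $m$ be the largest exponent among the basis covectors occurring in $\theta$. As $t\to\infty$, the covector $t^{-m}g_t(\theta)$ tends to a non-zero multiple of a basis covector. If that basis covector lies in $S$, then so does $t^{-m}g_t(\theta)$ for large $t$, and hence so does $\theta$.

It is therefore enough to treat the seven basis covectors. Cyclic permutation of the indices $1,2,3$ has determinant $1$ and preserves $\phi$. The same is true of the substitution $e^i\leftrightarrow f^i$, $z\mapsto-z$. So only $z$ and $e^1$ remain. In each case choose $v$ from the dual basis, so that $\B^*$ is spanned by the other six basis covectors.

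\smallskip
\noindent\emph{The covector $z$.} Here $\tau=e^{123}+f^{123}$ and $\nu=\sum_ie^i\w f^i$. Let $K=\SO(3)$ rotate the $e^i$ and fix the $f^i$. Then $K$ fixes $\tau$, and $\Av_K(\nu)=\sum_i\Av_K(e^i)\w f^i=0$. So $z\in S$ by Lemma \ref{average}.

\smallskip
\noindent\emph{The covector $e^1$.} Here \eqref{normal} gives:
\[
\tau=f^{123}+z\w(e^2\w f^2+e^3\w f^3),\qquad\nu=e^{23}-z\w f^1.
\]
In the basis $(x^1,x^2,x^3)=(z,f^2,f^3)$, $(y^1,y^2,y^3)=(f^1,\,e^3-f^3,\,-e^2)$ of $\B^*$, these become:
\begin{align*}
\tau&=y^1\w x^2\w x^3+x^1\w y^2\w x^3+x^1\w x^2\w y^3,\\
\nu&=y^2\w y^3+x^3\w y^3-x^1\w y^1.
\end{align*}
Let $K=\SO(3)$ act on the $x^i$ and on the $y^i$ by the same matrix. (The corresponding $\mathrm{SL}(3;\R)$-symmetry is also used in \cite[\S9]{May1}.) The form $\tau$ is the coefficient of $\varepsilon$ in $(x^1+\varepsilon y^1)\w(x^2+\varepsilon y^2)\w(x^3+\varepsilon y^3)$, so it is fixed by $K$. The term $y^2\w y^3$ is negated by $\mathrm{diag}(-1,-1,1)\in K$. The forms $x^3\w y^3$ and $x^1\w y^1$ are related by a cyclic permutation, which lies in $K$, so they have the same average. Hence $\Av_K(\nu)=0$, and $e^1\in S$ by Lemma \ref{average}.
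\end{proof}

Propositions \ref{codeg2}, \ref{four} and \ref{three} establish Theorem \ref{ample}. Together with Theorem \ref{reduction}, this proves Theorem \ref{main}.\qed

\end{document}
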